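\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bk{{\Bbbk}}
\newcommand\bp{{\mathbb P}}
\newcommand\bq{{\mathbb Q}}
\newcommand\br{{\mathbb R}}
\newcommand\bz{{\mathbb Z}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Generators of fewnomial prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

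\begin{document}

\begin{abstract}
Let $P$ be a nondegenerate homogeneous prime of multiplicity $e$ over an
algebraically closed field, generated by polynomials with at most $c$ terms.
In characteristic zero, we bound the degrees of its minimal generators by a
polynomial in $c$ and $e$. In every characteristic, we show that they involve
fewer than $4ce$ variables, which is optimal to within a factor of four.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a homogeneous ideal $P$ of $S := \bk[x_1, \ldots, x_N]$, the
\textbf{generating degree} $\maxdeg P$ is the largest degree of a minimal
generator of $P$. When $P$ is prime and contains no linear forms, it is a
classical problem to bound $\maxdeg P$ in terms of the multiplicity $e$ of
$S/P$, that is, the degree of the projective variety defined by $P$. For
example, if this variety is a curve and $P$ has height $h$, then
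Gruson--Lazarsfeld--Peskine \cite{glp} show that
\[
  \maxdeg P \leq \reg P \leq e - h + 1,
\]
where $\reg$ denotes Castelnuovo--Mumford regularity. Eisenbud--Goto \cite{eg}
conjectured the same inequality in all dimensions.

McCullough--Peeva \cite{mp} disproved this conjecture by showing that no
polynomial in $e$ bounds $\maxdeg P$. Some function of $e$ does bound both the
regularity and the projective dimension, by
Caviglia--Chardin--McCullough--Peeva--Varbaro \cite{ccmpv}, but the known
explicit bound on regularity has Ackermann-type growth (see
\cite[Section 1]{ch}). Primes generated by binomials behave much better. They
define toric varieties, and satisfy $\maxdeg P \leq eh$
\cite[Section 4]{sturmfels:equations}.

Between these extremes lie the \textbf{$c$-nomial} primes, those which can be
generated by polynomials with at most $c$ terms. The problem of bounding their
invariants in terms of $c$ and $e$ was taken up by Caviglia--Hilmer \cite{ch}.
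They prove that a $c$-nomial prime with no linear forms is generated in at most
$b = ce^{e-1}$ of the variables, and deduce that its projective dimension is
less than $b$ and that
\[
  \maxdeg P \leq \reg P \leq (e-1)^{2^{b-2}+1}.
\]
To our knowledge, this triply exponential estimate is the best available bound
on $\maxdeg P$ for every $c \geq 3$. It leaves open whether the polynomial bound
for toric ideals is special to binomials, or whether superpolynomial growth is
ruled out by any bound on the number of terms.

In this paper, we settle this problem in characteristic zero: the generating
degree of a $c$-nomial prime is bounded by a polynomial in $c$ and $e$. In all
characteristics, we also determine the largest possible number of variables up
to a constant factor.

The field $\bk$ is always algebraically closed. By a \textbf{nondegenerate
prime} we mean a nonzero homogeneous prime of $S$ containing no linear forms,
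and we write $\fm := (x_1, \ldots, x_N)$.

\subsection{Main Results and Outline}
\label{ssec:main}

Our two theorems concern the short polynomials in an arbitrary nondegenerate
prime, whether or not they generate it. The first bounds their degrees and the
second bounds their variables. Neither bound depends on $N$.

\begin{thm}
\label{thm:degree}
Suppose $\bk$ has characteristic zero, and let $P$ be a nondegenerate prime of
multiplicity $e$. If $f \in P \setminus \fm P$ is homogeneous and has at most
$c$ terms, then
\[
  \deg f \leq 4ce^3 + 2c^3e^2.
\]
\end{thm}

\begin{thm}
\label{thm:variables}
Let $P$ be a nondegenerate prime of multiplicity $e$ and height $h$, in any
characteristic, and let $c \geq 2$. There is a set
$V \subseteq \{1, \ldots, N\}$ with
\[
  |V| \leq 2(c-1)(e+h-1) \leq 4(c-1)(e-1)
\]
such that every element of $P$ with at most $c$ terms lies in the ideal
generated by $P \cap \bk[x_i : i \in V]$.
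\end{thm}

For $c$-nomial primes, these improve each of the bounds of \cite{ch} quoted
above.

\begin{cor}
\label{cor:fewnomial}
Let $P$ be a nondegenerate $c$-nomial prime of multiplicity $e$, and set
$n := 4(c-1)(e-1)$. Then
\begin{enumerate}
  \item $P$ is generated by polynomials in at most $n$ of the variables, and
    $\pd S/P < n$;
  \item $\reg P \leq (2e^2)^{2^{n-2}}$;
  \item if $\bk$ has characteristic zero, then
    $\maxdeg P \leq 4ce^3 + 2c^3e^2$.
\end{enumerate}
\end{cor}

\begin{rem}
\label{rem:tight}
Theorem~\ref{thm:variables} is attained when $c = 2$ and $h = 1$, and the bound
$4(c-1)(e-1)$ is within a factor of four of the truth for all $c$ and $e$. For
fixed $c$, the bound on projective dimension also has the correct order of
growth. See Remark~\ref{rem:sharp-variables}.
\end{rem}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:variables} we
prove Theorem~\ref{thm:variables} by comparing $S/P$ with a sequence of $c-1$
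semigroup rings. In Section~\ref{sec:degree} we combine it with the $abc$
theorem for function fields to prove Theorem~\ref{thm:degree}, and then deduce
Corollary~\ref{cor:fewnomial}. Section~\ref{sec:questions} lists some problems
that remain.

\subsection{The Eisenbud--Goto Conjecture}
\label{ssec:eg}

Theorem~\ref{thm:degree} can also be read as a lower bound on the number of
terms. In characteristic zero, a minimal generator of degree $D$ of a
nondegenerate prime has at least
\[
  \frac{1}{e} \left( \frac{D}{6} \right)^{1/3}
\]
terms, in every system of linear coordinates. Consequently, in any family of
primes whose generating degree is superpolynomial in the multiplicity, such as
that of \cite{mp}, the generators of top degree have superpolynomially many
terms.

Our polynomial bound applies only to generators. For regularity we remove one
exponential from the bound of \cite{ch}, but the result is still doubly
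exponential. We also do not prove the linear inequality
$\maxdeg P \leq e - h + 1$, even for toric ideals.

\section{Notation}
\label{sec:notation}

For the rest of the paper, $P \subset S$ is a nondegenerate prime of
multiplicity $e$ and height $h$. We write $R := S/P$ and $r := \dim R = N - h$,
and we let $K$ be the fraction field of $R$. A polynomial and its image in $R$
are denoted by the same symbol. Let $X \subset \bp^{N-1}$ be the variety defined
by $P$, and for a form $g$ let $Z(g) \subseteq X$ be its zero set on $X$.

Since $P$ is nondegenerate, it contains no monomials, and $r \geq 2$ because the
ideal of a point is generated by linear forms. We use the classical inequality
\begin{equation}
\label{eqn:height}
  1 \leq h \leq e - 1,
\end{equation}
which accounts for the second inequality in Theorem~\ref{thm:variables}.

Write $[N] := \{1, \ldots, N\}$. For $V \subseteq [N]$, let
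$S_V := \bk[x_i : i \in V]$ and let $K_V \subseteq K$ be the subfield generated
by the image of $S_V$. Every $f \in S$ has a unique expansion
\begin{equation}
\label{eqn:expansion}
  f = \sum_{\mu} \mu f_\mu,
\end{equation}
where $\mu$ runs over monomials in the variables outside $V$ and
$f_\mu \in S_V$. We call the $f_\mu$ the \textbf{$V$-coefficients} of $f$, and
let $w_V(f)$ be the number of them that do not lie in $P$. Thus $f$ belongs to
the ideal generated by $P \cap S_V$ if and only if $w_V(f) = 0$.

For a real number $t$, we set $t^+ := \max(t, 0)$ and $t^- := \max(-t, 0)$.

\section{Variables of Short Equations}
\label{sec:variables}

In this section, we prove Theorem~\ref{thm:variables}. The characteristic of
$\bk$ is arbitrary.

\subsubsection*{Idea of Proof:}
A valuation of maximal rank on $K$ attaches to $R$ a semigroup ring of
multiplicity at most $e$. A volume computation shows that at most $2(e+h-1)$
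variables occur in the relations of this semigroup. In any equation of $X$, two
summands have the same value, so they differ only in those variables. We absorb
these variables into the coefficients, which shortens every equation at once,
and then repeat with a new valuation.

Passing to the semigroup of values is the basic construction in the theory of
Newton--Okounkov bodies \cite{kk}. Merging the terms of an identity a few
variables at a time is reminiscent of the rank bounds for identities between
products of linear forms \cite{ss}.

\subsection{Semigroups of Values}
\label{ssec:values}

Call $B \subseteq [N]$ a \textbf{basis} if $\{x_b : b \in B\}$ is a
transcendence basis of $K$ over $\bk$. Then $|B| = r$. Order $\bq^B$
lexicographically and let $\epsilon_b$, for $b \in B$, be its standard basis.
The rational function field $K_B$ has a monomial valuation, trivial on $\bk$,
which sends $x_b$ to $\epsilon_b$. Since $K/K_B$ is finite, this extends to a
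valuation
\[
  v \colon K^\times \to \bq^B.
\]
For each basis we fix one such extension, and set $a_i := v(x_i)$ for
$i \in [N]$.

Let $E \subset \br^B$ be the affine hyperplane on which the coordinates sum to
$1$. We normalize volume on $E$ so that the simplex
$\conv\{\epsilon_b : b \in B\}$ has volume $1$.

\begin{lem}
\label{lem:multiplicity}
The points $a_1, \ldots, a_N$ lie in $E$. If $\Lambda$ is the group they
generate and $\Pi$ is their convex hull, then
\[
  [\Lambda : \bz^B] \cdot \vol \Pi \leq e.
\]
\end{lem}

\begin{proof}
Let $i \notin B$. Then $P \cap S_{B \cup \{i\}}$ contains a nonzero form. Its
terms sum to zero in $K$, so two distinct monomials $x_i^j x^\alpha$ and
$x_i^{j'} x^{\alpha'}$ of the same degree, with $\alpha, \alpha' \in \bz^B$, have
the same value. Hence $(j - j')a_i = \alpha' - \alpha$. Since the monomials are
distinct, this forces $j \neq j'$. The coordinates of $\alpha' - \alpha$ sum to
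$j - j'$, so $a_i \in E$.

Let $\Sigma$ be the semigroup generated by the $a_i$. The semigroup ring
$\bk[\Sigma]$ is standard graded of dimension $r$. Its multiplicity is the
volume of $\Pi$ normalized with respect to $\Lambda$
\cite[Theorem 4.16]{sturmfels:book}, which equals
$[\Lambda : \bz^B] \cdot \vol \Pi$. Each element of $\Sigma$ of degree $d$ is
the value of a monomial in $R_d$, and elements of $K$ with distinct values are
linearly independent over $\bk$. Therefore
$\dim_\bk \bk[\Sigma]_d \leq \dim_\bk R_d$ for all $d$. As the two rings have the
same dimension, the multiplicity of $\bk[\Sigma]$ is at most $e$.
\end{proof}

\begin{defn}
\label{defn:active}
The \textbf{active set} of a basis $B$ is
\[
  U(B) := ([N] \setminus B) \cup
  \{ b \in B : (a_i)_b \neq 0 \text{ for some } i \notin B \}.
\]
\end{defn}

\subsection{Bounding the Active Set}
\label{ssec:active}

Each index outside $U(B)$ is an apex of a pyramid structure on $\Pi$. It is a
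known principle that a lattice polytope of small volume and large dimension is
an iterated pyramid; see Nill \cite{nill}. We need the following explicit form
of this principle.

\begin{prop}
\label{prop:active}
For every basis $B$, we have $|U(B)| \leq 2(e + h - 1)$.
\end{prop}

We first record how volume grows when a point is added to an iterated pyramid.

\begin{lem}
\label{lem:pyramid}
Let $A \subset E$ be a finite set containing every $\epsilon_b$, and let
$Q := \conv A$. Let $T \subseteq B$, and suppose that for each $b \in T$ the
$b$th coordinate vanishes on $A \setminus \{\epsilon_b\}$. Then, for any
$y \in E$,
\[
  \frac{\vol \conv(Q \cup \{y\})}{\vol Q} \geq
  \max \left( 1 + \sum_{b \in T} y_b^-, \; \sum_{b \in T} y_b^+ \right).
\]
\end{lem}

\begin{proof}
For a facet $F$ of $Q$, let $\lambda_F(y)$ be the signed volume of the pyramid
with base $F$ and apex $y$, taken to be positive when $y$ is on the same side of
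$F$ as $Q$. Each $\lambda_F$ is an affine function on $E$. The identity
$\sum_F \lambda_F(y) = \vol Q$ holds for $y \in Q$, and hence for all $y \in E$.
The polytope $\conv(Q \cup \{y\})$ is obtained from $Q$ by attaching the pyramids
over the facets visible from $y$, so
\begin{equation}
\label{eqn:visible}
  \vol \conv(Q \cup \{y\}) = \vol Q + \sum_F \lambda_F(y)^-
  = \sum_F \lambda_F(y)^+.
\end{equation}
For $b \in T$, the polytope $Q$ is a pyramid with apex $\epsilon_b$ over the
facet $F_b$ on which the $b$th coordinate vanishes. Thus
$\lambda_{F_b}(y) = y_b \vol Q$. The facets $F_b$ are distinct, and keeping only
their contributions to \eqref{eqn:visible} gives both inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:active}]
Renumber the variables so that $[N] \setminus B = \{1, \ldots, h\}$. For
$0 \leq j \leq h$, let $\Lambda_j$ and $\Pi_j$ be the group generated by, and
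the convex hull of, the set
$\{\epsilon_b : b \in B\} \cup \{a_1, \ldots, a_j\}$. Define
\[
  \delta_j := [\Lambda_j : \bz^B] \cdot \vol \Pi_j, \qquad
  T_j := \{ b \in B : (a_i)_b = 0 \text{ for all } 1 \leq i \leq j \}.
\]
Then $\delta_0 = 1$ and $T_0 = B$, while $\delta_h \leq e$ by
Lemma~\ref{lem:multiplicity} and $U(B) = [N] \setminus T_h$.

Fix $j \geq 1$ and put $q := [\Lambda_j : \Lambda_{j-1}]$. Every element of
$\Lambda_{j-1}$ has integer coordinates at the indices in $T_{j-1}$, and
$qa_j \in \Lambda_{j-1}$. So each nonzero coordinate of $a_j$ indexed by
$T_{j-1}$ has absolute value at least $1/q$. Suppose $s$ of these coordinates
are positive and $s'$ are negative, so that $s + s' = |T_{j-1} \setminus T_j|$.
Lemma~\ref{lem:pyramid}, applied to $\Pi_{j-1}$, $T_{j-1}$, and $a_j$, gives
\[
  \rho_j := \frac{\delta_j}{\delta_{j-1}} \geq \max(q + s', s).
\]
In particular, $\rho_j \geq 1$ and $2\rho_j \geq 1 + |T_{j-1} \setminus T_j|$.

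Real numbers $\rho_j \geq 1$ satisfy
$\sum_j (\rho_j - 1) \leq \prod_j \rho_j - 1$. Therefore
\[
  |U(B)| = \sum_{j=1}^h \bigl( 1 + |T_{j-1} \setminus T_j| \bigr)
  \leq 2 \sum_{j=1}^h \rho_j \leq 2(\delta_h + h - 1) \leq 2(e + h - 1).
  \qedhere
\]
\end{proof}

\subsection{Shortening Equations}
\label{ssec:shortening}

The next lemma is the inductive step. The point is that a single enlargement of
$V$ works for all elements of $P$.

\begin{lem}
\label{lem:shorten}
For every $V \subseteq [N]$ there is a set $V' \supseteq V$ with
$|V'| \leq |V| + 2(e+h-1)$ such that
\[
  w_{V'}(f) \leq \max(w_V(f) - 1, 0) \quad \text{for all } f \in P.
\]
\end{lem}

\begin{proof}
Choose a transcendence basis of $K_V$ from the variables indexed by $V$, and
extend it to a basis $B$. Let $v$ be the corresponding valuation. Since $K_V$ is
algebraic over $K_{B \cap V}$, we have
\begin{equation}
\label{eqn:subfield}
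  v(K_V^\times) \subseteq \bq^{B \cap V}.
\end{equation}
Set $V' := V \cup U(B)$. This has the required size by
Proposition~\ref{prop:active}.

Let $f \in P$, expand it as in \eqref{eqn:expansion}, and let $M$ be the set of
monomials $\mu$ with $f_\mu \notin P$. Write $\overline{\mu}$ for the monomial
obtained from $\mu$ by setting the variables indexed by $V'$ equal to $1$. The
$V'$-coefficient of a monomial $\nu$ in $f$ is
\[
  \sum_{\overline{\mu} = \nu} (\mu/\nu) f_\mu,
\]
which lies in $P$ unless $\nu = \overline{\mu}$ for some $\mu \in M$. Hence
$w_{V'}(f) \leq |\{\overline{\mu} : \mu \in M\}|$. It suffices to show that
$\mu \mapsto \overline{\mu}$ is not injective on $M$ when $M$ is nonempty.

In that case, $\sum_{\mu \in M} \mu f_\mu = 0$ is a vanishing sum of nonzero
elements of $K$, so two summands have the same value. By \eqref{eqn:subfield},
there are distinct $\mu, \mu' \in M$ with
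\[
  v(\mu) - v(\mu') \in \bq^{B \cap V}.
\]
Now let $b \notin V'$. Then $b \in B \setminus V$, so $v(\mu)$ and $v(\mu')$ have
the same $b$th coordinate. Since $b \notin U(B)$, we have $(a_i)_b = 0$ for all
$i \neq b$, so the $b$th coordinate of the value of a monomial is the exponent of
$x_b$ in that monomial. Thus $\overline{\mu} = \overline{\mu'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variables}]
Starting from the empty set, apply Lemma~\ref{lem:shorten} a total of $c-1$
times. This yields a set $V$ with $|V| \leq 2(c-1)(e+h-1)$. If $f \in P$ has at
most $c$ terms, then $w_\emptyset(f) \leq c$, and so $w_V(f) \leq 1$. But
$w_V(f) = 1$ would give $\mu f_\mu \in P$ with $f_\mu \notin P$, which is
impossible because $P$ is prime and contains no monomials. Hence $w_V(f) = 0$.
\end{proof}

\begin{example}
\label{eg:quadric}
Let $P$ be generated by $f = x_1x_2 + x_3x_4 + x_5x_6$, so $c = 3$, $e = 2$, and
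$h = 1$. In the first round, take $B = \{1, \ldots, 5\}$, ordered so that
$\epsilon_3 + \epsilon_4 < \epsilon_1 + \epsilon_2$. Then
$a_6 = \epsilon_3 + \epsilon_4 - \epsilon_5$ and $V = U(B) = \{3,4,5,6\}$. The
nonzero $V$-coefficients of $f$ are $1$ and $x_3x_4 + x_5x_6$, so $w_V(f) = 2$.
In the second round we may take $B = \{2, \ldots, 6\}$. Its active set contains
$1$ and $2$, and the process ends with all six variables.
\end{example}

\begin{rem}
\label{rem:sharp-variables}
For $c, e \geq 2$, the form
\[
  \sum_{a=1}^c \prod_{j=1}^e x_{a,j}
\]
is irreducible, since it is linear in $x_{1,1}$ with coprime coefficients. It
generates a nondegenerate $c$-nomial prime of multiplicity $e$ which requires
$ce$ variables. This is more than a quarter of $4(c-1)(e-1)$, and it equals
$2(c-1)(e+h-1)$ when $c = 2$. As for projective dimension, the ideal $P$ of the
rational normal curve of degree $e$ is generated by binomials and has
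$\pd S/P = e - 1$.
\end{rem}

\section{Degrees of Short Generators}
\label{sec:degree}

We now turn to Theorem~\ref{thm:degree}. Lemma~\ref{lem:criterion} gives a
geometric property of the terms of any minimal generator, and
Lemma~\ref{lem:height} shows that the terms of a short equation cut out nearly
the same divisor. These two facts are incompatible in large degree. Before
proving them, we give an example showing that the second fact cannot suffice on
its own.

\subsection{Short Equations of Large Degree}
\label{ssec:example}

In a toric ideal, a primitive binomial has degree at most $eh$, whether or not it
is a minimal generator \cite[Section 4]{sturmfels:equations}. There is no such
polynomial bound for other primes.

\begin{example}
\label{eg:curve}
Let $k \geq 2$, and consider the rational functions
\[
  y_0 = \frac{1}{t-1}, \qquad
  y_i = \frac{(t-i)^2}{t-i-1} \quad (1 \leq i \leq k-1), \qquad
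  y_k = t - k.
\]
Together with $1$, they form a basis of the space of rational functions with at
most simple poles at $1, \ldots, k, \infty$ and no other poles. So they
parametrize a rational normal curve of degree $e = k+1$. Comparing orders at
$t = 1, \ldots, k$, we see that $\prod_i y_i^{z_i}$ is constant exactly when
$z_i = 2^{k-1-i} z_k$ for all $i < k$. Hence the ideal of this curve contains
binomials, and the least degree of one is $2^k = 2^{e-1}$. That binomial is not a
minimal generator, since the ideal is generated by quadrics.
\end{example}

\subsection{Terms of Minimal Generators}
\label{ssec:terms}

We use the following effective Nullstellensatz for a hyperplane section. Much
more general statements are due to Jelonek \cite{jelonek}; this case has a short
standard proof.

\begin{lem}
\label{lem:nullstellensatz}
If a form $g$ vanishes on $Z(x_j)$, then $g^e \in P + (x_j)$.
\end{lem}

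\begin{proof}
Since $x_j$ is nonzero in the domain $R$ and $\bk$ is infinite, there is a
Noether normalization $T = \bk[x_j, \ell_2, \ldots, \ell_r] \subseteq R$ with the
$\ell_i$ linear. The rank of $R$ over $T$ is $e$, so the minimal polynomial of
$g$ over the fraction field of $T$ has degree at most $e$. By the
Nullstellensatz, $g$ lies in the radical of $x_jR$, so it is integral over the
ideal $x_jT$ \cite[Lemma 5.14]{am}. As $T$ is normal and $x_jT$ is prime, all
nonleading coefficients of the minimal polynomial lie in $x_jT$
\cite[Proposition 5.15]{am}. Therefore $g^e \in x_jR$.
\end{proof}

\begin{defn}
\label{defn:heavy}
A variable is \textbf{heavy} in a term $m$ if its exponent in $m$ is greater
than $e$.
\end{defn}

\begin{lem}
\label{lem:criterion}
Let $f \in P \setminus \fm P$ be a form with terms $m_1, \ldots, m_t$, and let
$j \in [N]$. Then there are an index $a$ and an irreducible component $Z$ of
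$Z(x_j)$ such that no heavy variable of $m_a$ vanishes identically on $Z$.
\end{lem}

\begin{proof}
Let $g_a$ be the product of the heavy variables of $m_a$. If the conclusion
fails, then every $g_a$ vanishes on $Z(x_j)$. This set is nonempty because
$\dim X \geq 1$, so each $g_a$ has positive degree. Hence
$m_a = g_a^e n_a$ with $n_a \in \fm$. By Lemma~\ref{lem:nullstellensatz}, we can
write $g_a^e = p_a + x_j q_a$ with $p_a \in P$. Then
\[
  f = \sum_{a=1}^t n_a p_a + x_j \sum_{a=1}^t n_a q_a.
\]
The first sum lies in $\fm P$. It follows that $x_j \sum_a n_a q_a \in P$, and so
$\sum_a n_a q_a \in P$ because $P$ is prime and $x_j \notin P$. Thus
$f \in \fm P$, a contradiction.
\end{proof}

\subsection{Restricting to a Curve}
\label{ssec:curve}

In this subsection, $\bk$ has characteristic zero. Our main tool is the $abc$
theorem of Brownawell--Masser \cite{bm}; see also Voloch \cite{voloch}. This
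theorem has been applied to other problems on polynomials with few terms, for
instance by Zannier \cite{zannier}.

\begin{thm}[Brownawell--Masser]
\label{thm:abc}
Let $C$ be a smooth projective curve of genus $\gamma$ over $\bk$, and let
$\Omega \subset C$ be a finite set. Let $u_1, \ldots, u_t$ be nonzero rational
functions on $C$ whose zeros and poles lie in $\Omega$. If
$u_1 + \cdots + u_t = 0$ and no proper nonempty subsum vanishes, then
\[
  - \sum_{p \in C} \min_a \ord_p u_a \leq
  \binom{t-1}{2} \bigl( |\Omega| + \max(0, 2\gamma - 2) \bigr).
\]
\end{thm}

Let $f \in P$ be a form with terms $m_1, \ldots, m_t$, such that no proper
nonempty subsum of these terms lies in $P$. Let $W \subseteq [N]$ index the
variables occurring in $f$, and put $n := |W|$. Choose a general linear subspace
$L \subseteq \bp^{N-1}$ of codimension $\dim X - 1$. It has the following
properties.
\begin{enumerate}
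  \item[(a)] The intersection $X \cap L$ is an integral curve of degree $e$.
  \item[(b)] No variable, and no proper nonempty subsum of the terms of $f$,
    vanishes identically on $X \cap L$.
  \item[(c)] Every irreducible component $Z$ of every $Z(x_j)$ meets $L$, and a
    variable which vanishes at a point of $Z \cap L$ vanishes identically on $Z$.
\end{enumerate}
Here (a) is Bertini's theorem, and (b) holds because these finitely many forms
are not in $P$. For (c), note that $\dim Z$ equals the codimension of $L$. So $L$
meets $Z$, but avoids those sets $Z \cap Z(x_i)$ which are properly contained in
$Z$.

Let $C$ be the normalization of $X \cap L$. It is birational to a plane curve of
degree $e$, so its genus $\gamma$ is at most $\binom{e-1}{2}$, and
$\max(0, 2\gamma - 2) \leq e^2$. We regard a form of degree $d$ as a section of
the pullback of $\mathcal O(d)$ to $C$, and write $\ord_p$ for its order of
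vanishing at $p \in C$. By (a) and (b),
\begin{equation}
\label{eqn:total-order}
  \sum_{p \in C} \sum_{i \in W} \ord_p x_i = ne.
\end{equation}

\begin{lem}
\label{lem:height}
With the above notation,
\[
  \sum_{p \in C} \left( \ord_p m_1 - \min_a \ord_p m_a \right)
  \leq \binom{t-1}{2} (ne + e^2).
\]
\end{lem}

\begin{proof}
Let $\Omega$ be the set of zeros on $C$ of the variables indexed by $W$. Then
$|\Omega| \leq ne$ by \eqref{eqn:total-order}. The rational functions
$u_a := m_a/m_1$ have their zeros and poles in $\Omega$ and sum to zero, and by
(b) they have no vanishing proper nonempty subsum. Now apply
Theorem~\ref{thm:abc}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:degree} and Corollary~\ref{cor:fewnomial}}
\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If a proper nonempty subsum $f'$ of the terms of $f$ lies in $P$, then $f'$ or
$f - f'$ lies in $P \setminus \fm P$. Both have the same degree as $f$ and fewer
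terms. So we may assume that there is no such subsum. We use the notation of
Subsection~\ref{ssec:curve}, where now $2 \leq t \leq c$.

First, we bound $n$. Let $V$ be the set given by Theorem~\ref{thm:variables}. In
the expansion \eqref{eqn:expansion} of $f$, each $\mu f_\mu$ is a subsum of the
terms of $f$, and each $f_\mu$ lies in $P$. Hence $f = \mu f_\mu$ for a single
$\mu$, and $\mu = 1$ because $f \notin \fm P$. Therefore $W \subseteq V$ and
\begin{equation}
\label{eqn:n-bound}
  n \leq 4(c-1)(e-1).
\end{equation}

Next, for each $j \in W$, take $a$ and $Z$ as in Lemma~\ref{lem:criterion}, and
choose a point $p_j \in C$ lying over $Z \cap L$. Then $x_j$ vanishes at $p_j$.
By (c), no heavy variable of $m_a$ vanishes at $p_j$, so every variable that does
vanish there has exponent at most $e$ in $m_a$. Let $\Gamma := \{p_j : j \in W\}$.
We have shown that
\begin{align}
  \sum_{p \in \Gamma} \ord_p x_j &\geq 1
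    && \text{for all } j \in W, \label{eqn:cover} \\
  \min_a \ord_p m_a &\leq e \sum_{i \in W} \ord_p x_i
    && \text{for all } p \in \Gamma. \label{eqn:light}
\end{align}

Finally, $m_1$ is a scalar times a product of $\deg f$ variables indexed by $W$.
So \eqref{eqn:cover} gives
\[
  \deg f \leq \sum_{p \in \Gamma} \ord_p m_1
  = \sum_{p \in \Gamma} \min_a \ord_p m_a
  + \sum_{p \in \Gamma} \left( \ord_p m_1 - \min_a \ord_p m_a \right).
\]
The first sum on the right is at most $ne^2$ by \eqref{eqn:light} and
\eqref{eqn:total-order}. The second is part of the sum in
Lemma~\ref{lem:height}, all of whose summands are nonnegative. Using
\eqref{eqn:n-bound}, we conclude that
\[
  \deg f \leq ne^2 + \binom{c-1}{2}(ne + e^2)
  \leq 4ce^3 + \frac{c^2}{2} \cdot 4ce^2 = 4ce^3 + 2c^3e^2.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fewnomial}]
Since $P$ contains no monomials, $c \geq 2$. Let $V$ be as in
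Theorem~\ref{thm:variables}. Then $P$ is generated by $P \cap S_V$, which is a
nondegenerate prime of $S_V$ with the same height, multiplicity, and graded Betti
numbers as $P$. So for (1) and (2) we may assume $N \leq n$. Since $R$ has
positive depth, the Auslander--Buchsbaum formula gives $\pd R < n$. This proves
(1).

For (2), we follow the linkage argument of \cite{ch}. As recalled in
\cite[Section 2]{ch}, the prime $P$ contains an ideal $J$ generated by a regular
sequence of $h$ forms of degree $e$, and $P = J : g$ for a form $g$ of degree
$d := h(e-1) \geq 1$. We have $\reg S/J = d$ and an exact sequence
\[
  0 \longrightarrow R(-d) \xrightarrow{\; g \;} S/J
  \longrightarrow S/(J + (g)) \longrightarrow 0,
\]
so $\reg P \leq \reg (J + (g))$. By \eqref{eqn:height}, the ideal $J + (g)$ is
generated in degrees at most $e^2$. In any characteristic, a homogeneous ideal in
$N \geq 2$ variables generated in degrees at most $D$ has regularity at most
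$(2D)^{2^{N-2}}$ \cite{cs}. This proves (2).

For (3), start with generators of $P$ having at most $c$ terms. Their homogeneous
components lie in $P$ and also have at most $c$ terms, and some subset of these
components is a minimal generating set. Apply Theorem~\ref{thm:degree} to each
element of this subset.
\end{proof}

\section{Further Questions}
\label{sec:questions}

The syzygies of a $c$-nomial prime need not be short, so the argument of
Section~\ref{sec:degree} does not pass to the later steps of a free resolution.
This leaves a large gap between parts (2) and (3) of
Corollary~\ref{cor:fewnomial}.

\begin{question}
\label{qn:regularity}
Is the regularity of a nondegenerate $c$-nomial prime bounded by a polynomial in
$c$ and $e$? Is this true at least for $c = 3$?
\end{question}

The characteristic of $\bk$ enters the proof of Theorem~\ref{thm:degree} only
through Theorem~\ref{thm:abc}. That theorem fails in characteristic $p$, since one
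may raise a vanishing sum to the $p$th power. Such powers are never minimal
generators, however.

\begin{question}
\label{qn:char-p}
Does Theorem~\ref{thm:degree} hold in positive characteristic, with some
polynomial bound independent of the characteristic?
\end{question}

Finally, we have no reason to think that the exponent of $e$ in
Theorem~\ref{thm:degree} is optimal. Hypersurfaces show that it cannot be less
than $1$, and it would be interesting to know whether, for fixed $c$, the
generating degree of a $c$-nomial prime is at most linear in $e$.

\end{document}
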